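\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{construction}{Construction}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}

\title{The Critical Density for Connected Traversals of Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badakhshian, Falgas-Ravry, and Sharifzadeh conjectured the exact edge density between the parts of an $r$-partite graph beyond which one can always choose a vertex from each part so as to induce a connected graph. We prove their conjecture for $r=4$ and for all sufficiently large $r$, and for large $r$ we show that their construction is the only extremal one. We also show that $\frac14$ is the critical density for connecting almost all of the parts. At any fixed density strictly between $\frac14$ and $\frac{3-\sqrt5}{2}$, the number of parts left out in the worst case has order $\log r$. The main tool is absorption.
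\end{abstract}

\section{Introduction}\label{sec:intro}

Connectivity is the most basic spanning property of a graph, and the number of edges needed to force it is easy to find. The multipartite version of this question is much less straightforward. Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$, and let $d_r(G)$ be the smallest edge density between two of its parts. A \emph{subtraversal} of $G$ is a subgraph with at most one vertex in each part, and a \emph{traversal} is a subtraversal meeting every part. For a family $\mathcal F$ of graphs, the critical density $\pi_r(\mathcal F)$ is the supremum of $d_r(G)$ over all $G$ in which no traversal contains a member of $\mathcal F$.

Bondy, Shen, Thomass\'e, and Thomassen \cite{bondy} proved that $\pi_3(K_3)=\frac{\sqrt5-1}{2}$. Pfender \cite{pfender} and Narins and Tran \cite{narins} later studied the case of a fixed graph and large $r$. Badakhshian, Falgas-Ravry, and Sharifzadeh \cite{bfs} turned to spanning structures, and especially to the family $\T_r$ of trees on $r$ vertices. For $r\ge3$ let $\alpha_r\in(0,1)$ solve $(1-\alpha)^2=\frac{r-2}{r-1}\alpha$, and put
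\[\rho_r:=(1-\alpha_r)^2=\frac{r-2}{2(r-1)^2}\left(3r-4-\sqrt{5r^2-16r+12}\right).\]
They proved that $\rho_r\le\pi_r(\T_r)\le\frac12-\frac1{4r-6}$ for $r\ge4$, and predicted that the lower bound is correct.

\begin{conjecture}[\cite{bfs}, Conjecture 1.9]\label{conj:main}
$\pi_r(\T_r)=\rho_r$ for every $r\ge4$.
\end{conjecture}

Lengler, Martinsson, Petrova, Schnider, Steiner, Weber, and Welzl \cite{lengler} independently found the same lower bound, and proved that $\pi_r(\T_r)\to\frac{3-\sqrt5}{2}$. This is the asymptotic form of the conjecture. To our knowledge the exact statement was not known for any $r\ge 4$. Our main result establishes it for all large $r$ and identifies the extremal graphs.

\begin{theorem}\label{thm:main}
There exists $r_0$ such that $\pi_r(\T_r)=\rho_r$ for all $r\ge r_0$. Moreover, for $r\ge r_0$, every weighted $r$-partite graph $G$ with $d_r(G)\ge\rho_r$ and no connected traversal is, up to the order of its parts, a blow-up of the graph in Construction \ref{cons:lower}.
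\end{theorem}

The proof follows a strategy that McGuigan \cite{mcguigan} used for Hamiltonian traversals and for connected traversals over a complete bipartite host, both at density $\frac12$. One builds a small absorber whose neighbors are left unspecified, and attaches the awkward parts to it by paths of length at most three. The absence of such a path is then turned into a density inequality. Two further difficulties arise here. Below density $\frac12$ two large neighborhoods need not meet, so it takes work to find the absorber. Also, $\rho_r-\rho_{r-1}$ has order $r^{-2}$, so the final count must be essentially lossless.

For $r=4$ the best previous bounds were $0.3009\ldots\le\pi_4(\T_4)\le0.3670\ldots$ \cite{bfs}. A separate argument closes this gap.

\begin{theorem}\label{thm:four}
$\pi_4(\T_4)=\rho_4=\frac{8-2\sqrt7}{9}$.
\end{theorem}

We have not computed $r_0$, and we do not prove Conjecture \ref{conj:main} for $5\le r<r_0$.

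Finally, both \cite[Section 6.1]{bfs} and \cite{lengler} ask how many parts can be connected below the critical density. There are graphs with $d_r(G)=\frac14$ whose connected subtraversals have at most $\lceil 2r/3\rceil$ vertices \cite[Proposition 6.3]{bfs}. We show that the answer jumps at exactly this density.

\begin{theorem}\label{thm:almost}
If $\ep>0$ and $d_r(G)\ge\frac14+\ep$, then $G$ has a connected subtraversal meeting all but $O(\ep^{-2}\log r)$ parts. For every fixed $p<\frac{3-\sqrt5}{2}$, there are graphs with $d_r(G)\ge p$ in which every connected subtraversal misses $\Omega_p(\log r)$ parts.
\end{theorem}

Problem 6.4 of \cite{bfs} concerns $f_r(x)$, the largest density of an $r$-partite graph whose connected subtraversals have at most $xr$ vertices. Theorem \ref{thm:almost} gives $\lim_{r\to\infty}f_r(x)=\frac14$ for every $\frac23<x<1$.

Section \ref{sec:prelim} contains notation and our main lemmas. Theorems \ref{thm:main}, \ref{thm:four}, and \ref{thm:almost} are proved in Sections \ref{sec:main}, \ref{sec:four}, and \ref{sec:almost} respectively. Section \ref{sec:lemmaproof} proves the density lemma, and Section \ref{sec:conclusion} collects open problems.

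\section{Preliminaries}\label{sec:prelim}

We work throughout with finite \emph{weighted} graphs: each vertex $v$ has a weight $w(v)>0$, and each part has total weight $1$. We set
\[d(v,V_j)=w(N(v)\cap V_j),\qquad d(V_i,V_j)=\sum_{v\in V_i}w(v)d(v,V_j).\]
Uniform weights give the usual densities. A \emph{blow-up} replaces each vertex by a set of twins in the same part with the same total weight. Rational approximation and blowing up show that allowing weights does not change $\pi_r(\mathcal F)$; see \cite{nagy}. Logarithms are natural.

A vertex \emph{sees} a part if it has a neighbor there. Let $X_i$ be the set of vertices that see $V_i$, and let $x_{ki}=w(X_i\cap V_k)$. For $k\ne i$ we have
\begin{equation}\label{eq:x}
x_{ki}\ge x_{ki}x_{ik}\ge d(V_k,V_i).
\end{equation}
For a subtraversal $T$, write $|T|$ for its number of vertices and $N(T)$ for the set of vertices with a neighbor in $T$. We say that $T$ \emph{covers} $V_i$ if it meets $V_i$ or has a vertex that sees $V_i$. Subtraversals are \emph{part-disjoint} if no part meets two of them.

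The first lemma describes which parts a connected subtraversal can absorb. It is a randomized form of the star-covering arguments in \cite[Section 2.3]{bfs} and \cite[Section 4]{mcguigan}. Random traversals are also the starting point in \cite{lengler}.

\begin{lemma}\label{lem:absorb}
Let $T$ be a connected subtraversal. Let $S$ be the set of $i$ such that $T$ does not cover $V_i$ and $w(X_i\cap N(T))\le|T|+\log r$. Then $T$ extends to a connected subtraversal that meets $V_i$ for every $i\notin S$.
\end{lemma}

\begin{proof}
From each part not met by $T$, independently choose a random vertex according to $w$. Form $T'$ by attaching to $T$ those chosen vertices that lie in $N(T)$. If $i\notin S$ and $T$ does not cover $V_i$, then $T'$ fails to cover $V_i$ with probability at most
\[\prod_{k:\,T\text{ misses }V_k}\bigl(1-w(X_i\cap N(T)\cap V_k)\bigr)\le e^{|T|-w(X_i\cap N(T))}<\frac1r.\]
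Hence some outcome $T'$ covers every $V_i$ with $i\notin S$. Add a leaf in each such part that $T'$ does not already meet.
\end{proof}

The second lemma joins pieces through common neighbors.

\begin{lemma}\label{lem:join}
Let $T_0,\dots,T_m$ be part-disjoint connected subtraversals with $h$ vertices in total. If $w(N(T_0)\cap N(T_l))\ge2h$ for all $l\ge1$, then some connected subtraversal with at most $2h$ vertices contains all of them.
\end{lemma}

\begin{proof}
For each $l\ge1$ in turn, add a vertex of $N(T_0)\cap N(T_l)$ from an unused part. This set meets at least $2h$ parts, and at most $h+m<2h$ parts are ever used.
\end{proof}

The third lemma converts the absence of short paths into a density bound. It plays the role that the four-part lemma \cite[Lemma 2.3]{mcguigan} plays at density $\frac12$. Its proof is in Section \ref{sec:lemmaproof}.

\begin{lemma}\label{lem:density}
Let $\alpha\in(0,1)$, let $V_j$ be a part, and let $K\subset[r]\setminus\{j\}$. Suppose that for each $k\in K$ we have $d(V_j,V_k)\ge(1-\alpha)^2$, and that $V_k$ contains disjoint sets $A_k,C_k$ of weights $a_k\le c_k$ with $a_k+c_k\ge\frac34$. Suppose also that no vertex of $V_j$ has neighbors in both $A_k$ and $C_l$ for distinct $k,l\in K$.

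Then there are numbers $s_k\ge0$ $(k\in K)$, with sum $s\le1$, for which the following holds. If $k\in K$ and $Z\subset V_j$ has no neighbor in $V_k\cup\bigcup_{l\in K}C_l$, then
\[w(Z)\le2\alpha-a_k+2s_k-\frac s{10}.\]
\end{lemma}

\section{Connected traversals in $r$-partite graphs}\label{sec:main}

\subsection{The lower bound}

We recall the example behind Conjecture \ref{conj:main}.

\begin{construction}[\cite{bfs}, Construction 3.1]\label{cons:lower}
For $i<r$ let $V_i=\{y_i,z_i\}$, with $w(y_i)=\alpha_r$ and $w(z_i)=1-\alpha_r$. Let $V_r=\{v_1,\dots,v_{r-1}\}$ with uniform weights. The edges are $z_iz_j$ and $y_iv_j$ for all distinct $i,j<r$.

The densities are $(1-\alpha_r)^2$ and $\frac{r-2}{r-1}\alpha_r$, both equal to $\rho_r$. In a traversal containing $v_j$, the component of $v_j$ misses $V_j$. Thus $\pi_r(\T_r)\ge\rho_r$.
\end{construction}

\subsection{Proof of Theorem \ref{thm:main}}

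Let $r$ be large, and write $p=\rho_r$ and $\alpha=\alpha_r$. Let $G$ have $d_r(G)\ge p$ and no connected traversal. We show that $G$ is a blow-up of Construction \ref{cons:lower}. Such a blow-up has density exactly $p$, so this proves both assertions.

The proof has four stages. We first find a vertex $u$ whose neighborhood is as large as that of $z_i$ in the construction, up to a small error. We next find many vertices with nearly the same neighborhood, each of which can serve as an absorber. We then attach to an absorber, by short paths, as many as possible of the parts that have little contact with $N(u)$. Some such part is left over, and we finish by counting the edges that leave it.

Put $\sigma=\frac{\sqrt5-1}{2}$ and $\tau=\sigma^2=1-\sigma$, so that $p$ and $\alpha$ are both $\tau+O(1/r)$. We use the scales
\[t_m=r^{-1/3}(\log r)^m\qquad(0\le m\le5).\]
All implied constants in this section are absolute. Write $\mu(Y)=w(Y)/r$ and $\deg v=\mu(N(v))$. By the density condition, each $\mu(X_i)$ is at least $\tau-O(1/r)$, and so is the weighted average degree in each part.

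Since $G$ has no connected traversal, Lemma \ref{lem:absorb} gives the following.
\begin{itemize}
\item[$(*)$] For every connected subtraversal $T$ there is a part $V_i$, not covered by $T$, with $\mu(X_i\cap N(T))\le(|T|+\log r)/r$.
\end{itemize}
Call $T$ \emph{small} if $|T|\le\sqrt r$. For small $T$ the bound in $(*)$ is at most $t_0$. In particular, for every vertex $v$ the set
\[S(v):=\{i: v\text{ does not cover }V_i\text{ and }\mu(X_i\cap N(v))\le t_0\}\]
is nonempty, and therefore
\begin{equation}\label{eq:maxdeg}
\deg v\le\sigma+O(t_0).
\end{equation}

\subsubsection{Constructing the absorber}

Let $q\ge0$ be the largest number such that, in every part, the vertices of degree at least $q$ have weight at least $1-p+t_0$. Call these vertices \emph{heavy}. By \eqref{eq:x}, the heavy vertices of $V_k$ that see $V_i$ have weight at least $t_0$ whenever $k\ne i$.

\begin{claim}\label{claim:two}
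Let $u\in V_a$ and $v\in V_b$ with $a\ne b$. If $\mu(N(u)\cup N(v))\ge1-q+3t_0$, then $b\in S(u)$ and $a\in S(v)$.
\end{claim}

\begin{proof}
Let $k\in S(v)$ and let $y\in V_k$ be heavy. Then $N(y)$ meets $N(u)\cup N(v)$ in measure at least $3t_0$. It meets $N(v)$ in measure at most $t_0$, because $N(y)\subset X_k$. So $\mu(N(y)\cap N(u))\ge2t_0$, and in particular $k\notin S(u)$.

Suppose that $|S(v)\setminus\{a\}|\ge|S(u)|$. Go through the parts indexed by $S(v)\setminus\{a\}$. From each, choose by averaging a heavy vertex that sees at least a $t_0$-fraction of the parts indexed by $S(u)$ that have not yet been seen. All of these parts have been seen after at most $\min\{|S(u)|,\,1+t_0^{-1}\log r\}$ steps, and then we stop. Lemma \ref{lem:join} joins the chosen vertices to $u$ in a small connected subtraversal. It contains $u$ and covers every part indexed by $S(u)$, contradicting $(*)$.

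Hence $|S(v)\setminus\{a\}|\le|S(u)|-1$, and by symmetry $|S(u)\setminus\{b\}|\le|S(v)|-1$. Adding these inequalities shows that $a\in S(v)$ and $b\in S(u)$.
\end{proof}

\begin{claim}\label{claim:large}
Some vertex has degree $\sigma+O(t_0)$.
\end{claim}

\begin{proof}
By the maximality of $q$, there is a part $V_a$ in which the set $P$ of vertices of degree at most $q$ has weight more than $p-t_0$. Let $u$ have the largest degree in $V_a$, say $\Delta_a\ge q$. The average degree in $V_a$ gives $\tau\le\sigma\Delta_a+\tau q+O(t_0)$, that is,
\begin{equation}\label{eq:delta}
\Delta_a\ge\sigma(1-q)-O(t_0).
\end{equation}
In view of \eqref{eq:maxdeg}, it suffices to prove that $q=O(t_0)$.

Choose $b\in S(u)$, and let $v$ have the largest degree in $V_b$, say $\Delta_b$. Put
\[E_0=\Delta_a+\Delta_b+q-1,\qquad E=\max\{E_0-4t_0,\,0\}.\]
Since $\mu(N(u)\cap N(v))\le t_0$, we have $E_0\le q+t_0$, and so $E\le q$. By \eqref{eq:delta} and $\Delta_b\ge\tau-O(t_0)$, we have $E_0\ge\tau q-O(t_0)$, and so $E=E_0+O(t_0)$.

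We next check that
\begin{equation}\label{eq:deficit}
\deg v'\le\Delta_b-E\ \text{ for }v'\in V_b\cap X_a,\qquad
\deg u'\le\Delta_a-E\ \text{ for }u'\in V_a\cap X_b.
\end{equation}
This is trivial if $E=0$, so let $E>0$. If $v'\in V_b\cap X_a$ then $a\notin S(v')$, and Claim \ref{claim:two} gives
\[\Delta_a+\deg v'-t_0\le\mu(N(u)\cup N(v'))<1-q+3t_0.\]
This is the first inequality. Also $\mu(N(u)\cup N(v))\ge1-q+E_0-t_0>1-q+3t_0$, so $a\in S(v)$ by Claim \ref{claim:two}. The second inequality now follows by symmetry.

Some heavy vertex of $V_a$ sees $V_b$, so $\Delta_a-q\ge E$. Thus each $y\in V_a$ satisfies
\[\Delta_a-\deg y\ge E\,\mathbf 1_{X_b}(y)+(\Delta_a-q-E)\,\mathbf 1_P(y).\]
Averaging this over $V_a$, and using \eqref{eq:deficit} to average over $V_b$, we get
\[\tau\le\sigma\Delta_a+\tau q+(\tau-x_{ab})E+O(t_0),\qquad\tau\le\Delta_b-x_{ba}E+O(t_0).\]
By \eqref{eq:x} we have $x_{ab}+x_{ba}\ge2\sqrt p=2\sigma-O(1/r)$. Add the two inequalities and substitute $\Delta_b=1-q-\Delta_a+E+O(t_0)$. As $1+\tau-2\sigma=\tau^2$, this yields
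\[2\tau\le1-\sigma q-\tau\Delta_a+\tau^2E+O(t_0).\]
By \eqref{eq:delta} and $E\le q$, the right side is at most $1-\sigma\tau-(\sigma-\tau)q+O(t_0)$. Since $1-\sigma\tau=2\tau$ and $\sigma>\tau$, we conclude that $q=O(t_0)$.
\end{proof}

Fix a vertex $u$ as in Claim \ref{claim:large}, say $u\in V_1$. Let $B=N(u)$ and $\overline B=V(G)\setminus B$. Then $\mu(B)=\sigma+O(t_0)$ and $\mu(\overline B)=\tau+O(t_0)$.

\subsubsection{Finding many absorbers}

We classify parts and vertices by their relation to $B$.

\begin{definition}
A part $V_i$ is \emph{$t$-special} if $\mu(X_i\cap B)\le t$, and \emph{$t$-pure} if $\mu(X_i\cap\overline B)\le t$. A vertex $v$ is \emph{$t$-full} if $\mu(\overline B\setminus N(v))\le t$, and \emph{$t$-core} if $\mu(N(v)\cap B)>t$. A \emph{$t$-bridge} is a subtraversal path of length $1$, $2$, or $3$ from a $t$-core vertex to a vertex in a $t$-special part. That part is the \emph{terminal} of the bridge.
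\end{definition}

In Construction \ref{cons:lower}, the part $V_r$ is special and the other parts are pure, while the $v_i$ are full and the $z_i$ are core. All our scales are $o(1)$. Consequently no part is both special and pure, and any two full vertices have a common neighborhood of measure at least $\tau-o(1)$.

\begin{claim}\label{claim:types}
Let $t_0\le t'\le t\le t_5$.
\begin{enumerate}
\item In a $t$-special part, the vertices that are not $(t\log r)$-full have weight $o(1)$.
\item There are $O(\log r)$ $t$-special parts.
\item Suppose that $V_k$ is $t$-pure, that $i\ne k$, and that no $t'$-core vertex of $V_k$ sees $V_i$. Then the $t'$-core vertices of $V_k$ have weight $\sigma+O(t)$, and
\[x_{ki}=\tau+O(t),\qquad x_{ik}=1-O(t).\]
Moreover, some $y\in V_k$ has $\mu(B\setminus N(y))=O(t)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) A vertex $v$ in a $t$-special part has $\mu(\overline B\setminus N(v))\le\mu(\overline B)-\deg v+t$. The average of the right side over the part is $O(t)$, so Markov's inequality applies.

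(2) Suppose there are $m=\lceil4\log r\rceil$ such parts. In each of them, the $(t\log r)$-full vertices that see any given other part have weight at least $p-o(1)>\frac13$. Choose such a full vertex from each of the $m$ parts in turn, so that it sees at least a third of those of the other $r-m$ parts that are still unseen. Since $(2/3)^mr<1$, the chosen vertices together cover every part. Joining them by Lemma \ref{lem:join} contradicts $(*)$.

(3) Let $c$ be the weight of the $t'$-core vertices of $V_k$, and let $\Delta$ be the largest degree in $V_k$. The other vertices of $V_k$ have degree at most $2t$, so $c\Delta\ge\sigma^2-O(t)$. On the other hand, $\Delta\le\sigma+O(t)$ by \eqref{eq:maxdeg}, and $c\le1-x_{ki}\le1-p=\sigma+O(1/r)$. Hence $c$ and $\Delta$ are both $\sigma+O(t)$, and $x_{ki}=\tau+O(t)$. Now \eqref{eq:x} gives $x_{ik}\ge p/x_{ki}=1-O(t)$. A vertex $y\in V_k$ of degree $\Delta$ has $\mu(N(y)\cap B)\ge\Delta-t$, which proves the last assertion.
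\end{proof}

\begin{claim}\label{claim:many}
More than $(\log r)^2$ parts contain a vertex $y$ with $\mu(B\setminus N(y))=O(t_2)$.
\end{claim}

\begin{proof}
Take a maximal part-disjoint family of $t_0$-bridges of length $1$ that avoid $V_1$. It has $O(\log r)$ members, and Lemma \ref{lem:join} joins them to $u$. Applying $(*)$ to the result, we obtain a $t_0$-special part $V_i\ne V_1$ that the family does not meet.

Let $K$ index the $t_2$-pure parts other than $V_1$ that the family does not meet. For $k\in K$, maximality shows that no $t_0$-core vertex of $V_k$ sees $V_i$. By Claim \ref{claim:types}(3), $V_k$ contains a vertex of the required kind, and $x_{ik}=1-O(t_2)$.

Suppose that $|K|\le(\log r)^2$. Then $|K|t_2=o(1)$, while $x_{i1}\ge p$. So by Claim \ref{claim:types}(1), some $t_1$-full vertex $v\in V_i$ sees $V_1$ and every $V_k$ with $k\in K$. Likewise, the terminal of each bridge in the family contains a $t_1$-full vertex that sees the other part of that bridge. Join these vertices to $v$ by Lemma \ref{lem:join}. The resulting small connected subtraversal covers every $t_2$-pure part. But the uncovered part $V_k$ given by $(*)$ satisfies $\mu(X_k\cap\overline B)\le t_0+t_1\le t_2$, a contradiction.
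\end{proof}

\subsubsection{Connecting special parts to the absorber}

From now on the words \emph{special}, \emph{core}, and \emph{bridge} refer to the scale $t_3$, the word \emph{full} to $t_4$, and the word \emph{pure} to $t_5$. Take a maximal part-disjoint family of bridges of length $1$, and extend it to a maximal part-disjoint family $\mathcal B$ of bridges. Let $F$ index the parts met by $\mathcal B$. By Claim \ref{claim:types}(2), $|F|=O(\log r)$.

\begin{claim}\label{claim:bridges}
Some special part is not met by $\mathcal B$. Furthermore, the terminal of each $Q\in\mathcal B$ contains a full vertex $v_Q$ that sees every pure part met by $Q$.
\end{claim}

\begin{proof}
By Claim \ref{claim:many}, some part not met by $\mathcal B$ contains a vertex $y$ with $\mu(B\setminus N(y))=O(t_2)$. Its common neighborhood with any core vertex has measure at least $t_3/2$, so Lemma \ref{lem:join} joins $y$ to all the bridges in $\mathcal B$. The part $V_i$ given by $(*)$ is not met by $\mathcal B$. It is special because $\mu(X_i\cap B)\le t_0+O(t_2)\le t_3$.

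Now let $Q\in\mathcal B$ have terminal $V_l$. The full vertices of $V_l$ have weight $1-o(1)$. If $Q$ has length $1$, then it meets only one other part $V_k$, and $x_{lk}\ge p$ suffices. Otherwise, let $V_k$ be one of the at most three pure parts met by $Q$. Neither $V_k$ nor $V_l$ is met by our maximal family of bridges of length $1$, so no core vertex of $V_k$ sees $V_l$. Claim \ref{claim:types}(3) gives $x_{lk}=1-o(1)$, and again $v_Q$ exists.
\end{proof}

The part $V_1$ plays no further role. Renumber so that $V_r$ is a special part not met by $\mathcal B$. Let $I=[r-1]\setminus F$, and let $L$ be the set of $k\in I$ for which $V_k$ is pure. For $k<r$, let $A_k=X_r\cap V_k$, let $a_k=w(A_k)$, and let $C_k$ be the set of core vertices of $V_k$. The following statements hold, since a failure of any of them would give a bridge to $V_r$ that could be added to $\mathcal B$.
\begin{enumerate}
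\item[(a)] $A_k\cap C_k=\emptyset$ for $k\in L$.
\item[(b)] There is no edge between $A_j$ and $C_k$ for $k\in L$ and $j\in I\setminus\{k\}$.
\item[(c)] For distinct $k,l\in L$ and $j\in I\setminus\{k,l\}$, no vertex of $V_j$ has neighbors in both $A_k$ and $C_l$.
\end{enumerate}
By (a) and Claim \ref{claim:types}(3), uniformly for $k\in L$,
\begin{equation}\label{eq:pure}
a_k=\tau+o(1),\qquad w(C_k)=\sigma+o(1),\qquad x_{rk}=1-o(1).
\end{equation}

For each full $v\in V_r$, let $M(v)$ be the set of $k\in L$ such that $v$ does not see $V_k$. Fix a maximal part-disjoint family $\M(v)$ of edges $yz$, where $y$ is a neighbor of $v$ in a part indexed by $I$, and $z$ lies in a part indexed by $M(v)$.

\begin{claim}\label{claim:label}
For every full $v\in V_r$ there is some $k\in M(v)$ such that $\M(v)$ does not meet $V_k$.
\end{claim}

\begin{proof}
Suppose not. We have $p|M(v)|\le w(X_r\setminus N(v))\le(t_3+t_4)r$. So $v$ and the edges of $\M(v)$ form a connected subtraversal with $O(t_4r)$ vertices. It avoids the parts indexed by $F$ and covers those indexed by $L$. Join it to the vertices $v_Q$ by Lemma \ref{lem:join}. The result has $O(t_4r)$ vertices and covers every pure part. But the uncovered part $V_k$ given by $(*)$ has $\mu(X_k\cap\overline B)=O(t_4)$, so it is pure, a contradiction.
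\end{proof}

Choose one such $k$ and call it the \emph{label} of $v$. By the maximality of $\M(v)$, we have one more property.
\begin{enumerate}
\item[(d)] If $v$ has label $k$, $j\in I$, and $\M(v)$ does not meet $V_j$, then $N(v)\cap V_j$ has no neighbor in $V_k$.
\end{enumerate}

\subsubsection{Finishing the count}

Let $n=r-1$, so that $p=(1-\alpha)^2=\alpha(1-\frac1n)$. Let $U=\{j\in I:a_j\le\frac12\}$, which contains $L$ by \eqref{eq:pure}. Every $a_j$ is at least $p$, while $\sum_{j<r}a_j=w(X_r)\le(\tau+O(t_3))r$. Hence $|U|=r-O(t_3r)$. For $v\in V_r$ put $D(v)=\sum_{j\in U}d(v,V_j)$. The density condition gives
\begin{equation}\label{eq:need}
p|U|\le\sum_{v\in V_r}w(v)D(v).
\end{equation}

If $v$ is not full, then $\deg v\le\mu(\overline B)-t_4+t_3$. Since $t_4=t_3\log r$, this implies
\begin{equation}\label{eq:nonfull}
D(v)\le r\deg v\le p|U|-2.
\end{equation}

To treat the full vertices, apply Lemma \ref{lem:density} to each $j\in U$ with $K=L\setminus\{j\}$. Its hypotheses hold by (a), (c), and \eqref{eq:pure}. Denote the resulting numbers by $s_{jk}$ and their sum by $s_j$, and set
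\[g_{jk}=2\alpha-a_k+2s_{jk}-\frac{s_j}{10}.\]
Then $g_{jk}\ge\tau-\frac1{10}-o(1)>\frac14$.

Let $v$ have label $k$. If $j\in U\setminus\{k\}$ and $\M(v)$ does not meet $V_j$, then (b) and (d) allow us to take $Z=N(v)\cap V_j$ in the lemma, so $d(v,V_j)\le g_{jk}$. Each edge of $\M(v)$ meets one part indexed by $M(v)\subset U$, which contributes $0$ to $D(v)$. If its other part is indexed by $U$, that part contributes at most $\frac12$, which is less than the sum of the two corresponding numbers $g_{jk}$. Since also $d(v,V_k)=0$, we obtain
\begin{equation}\label{eq:full}
D(v)\le\sum_{j\in U\setminus\{k\}}g_{jk},\qquad\text{with strict inequality if }\M(v)\ne\emptyset.
\end{equation}

Let $\lambda_k$ be the total weight of the vertices with label $k$, and let $\Lambda=\sum_{k\in L}\lambda_k$. Then $\Lambda=1-o(1)$ by Claim \ref{claim:types}(1), and $\lambda_k\le1-x_{rk}=o(1)$ by \eqref{eq:pure}. So for each $j\in U$,
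\begin{equation}\label{eq:errors}
\sum_{k\in L\setminus\{j\}}\lambda_k\left(2s_{jk}-\frac{s_j}{10}\right)\le\left(o(1)-\frac1{10}\right)s_j\le0.
\end{equation}

By \eqref{eq:x} we have $a_k\ge p/(1-\lambda_k)$. The convex function $p/(1-x)$ has value $\alpha$ and slope $\beta:=\frac{\alpha n}{n-1}\in(0,1)$ at $x=\frac1n$. Using this tangent line and $\sum_k\lambda_k^2\ge\Lambda^2/n$, we find that
\begin{equation}\label{eq:convex}
\sum_{k\in L}\lambda_ka_k\ge\alpha\Lambda+\beta\left(\sum_{k\in L}\lambda_k^2-\frac\Lambda n\right)\ge\alpha\Lambda-\frac{1-\Lambda}{n}.
\end{equation}
Combining \eqref{eq:need}--\eqref{eq:convex} gives
\begin{align*}
p|U|&\le(1-\Lambda)(p|U|-2)+(|U|-1)\sum_{k\in L}\lambda_k(2\alpha-a_k)\\
&\le(1-\Lambda)(p|U|-2)+\Lambda\alpha(|U|-1)+(1-\Lambda)\\
&\le p|U|-(1-\Lambda).
\end{align*}
The last step uses $\alpha(|U|-1)\le p|U|$, which is equivalent to $|U|\le n$.

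Therefore $\Lambda=1$ and equality holds throughout. The last step gives $U=[n]$. Equality in \eqref{eq:convex} gives $L=[n]$, with $\lambda_k=\frac1n$ and $a_k=\alpha$ for all $k$. Equality in \eqref{eq:full} shows that every $\M(v)$ is empty.

Every edge between $V_k$ and $V_r$ joins $A_k$ to a vertex whose label is not $k$. Such pairs have total weight $\alpha(1-\frac1n)=p$, so all of them are edges. Thus, for distinct $j,k\in[n]$, a vertex $v$ with label $k$ has $N(v)\cap V_j=A_j$, and (d) shows that $A_j$ has no neighbor in $V_k$. So every edge between $V_j$ and $V_k$ joins $V_j\setminus A_j$ to $V_k\setminus A_k$. Such pairs have total weight $(1-\alpha)^2=p$, so all of them are edges too. Hence $G$ is a blow-up of Construction \ref{cons:lower}. \qed

\section{Connected traversals in $4$-partite graphs}\label{sec:four}

In this section we prove Theorem \ref{thm:four}. Call a vertex $v$ \emph{central} if every part other than its own is seen by $v$ or by a neighbor of $v$. The next lemma holds for all $r\ge3$. It is sharp, because the part $V_r$ of Construction \ref{cons:lower} has no central vertex. The proof is a quadratic averaging argument in the style of Motzkin and Straus \cite{ms}.

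\begin{lemma}\label{lem:central}
If $d_r(G)>\rho_r$, then every part of $G$ contains a central vertex.
\end{lemma}

\begin{proof}
Let $p=d_r(G)$, and suppose that $V_r$ has no central vertex. Label each $v\in V_r$ with some $j<r$ such that neither $v$ nor any neighbor of $v$ sees $V_j$. Then $d(v,V_j)=0$, and $d(v,V_k)\le1-x_{kj}$ for all other $k<r$. Let $\lambda_j$ be the total weight of the vertices with label $j$. By \eqref{eq:x} we have $x_{jk}+x_{kj}\ge2\sqrt p$, so
\[p\le\sum_{k<r}\lambda_kd(V_r,V_k)\le\sum_{j\ne k}\lambda_j\lambda_k(1-x_{kj})\le(1-\sqrt p)\Bigl(1-\sum_j\lambda_j^2\Bigr).\]
The right side is at most $(1-\sqrt p)\frac{r-2}{r-1}<\alpha_r\frac{r-2}{r-1}=\rho_r$, a contradiction.
\end{proof}

We also use a known consequence of convexity. The supremum $\pi_r(\T_r)$ is attained by a weighted graph that has no connected traversal and at most $r-1$ vertices in each part (\cite{bondy} and \cite[Lemma 2.1]{nagy}; see \cite[Proposition 2.1]{bfs} for this formulation).

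\begin{proof}[Proof of Theorem \ref{thm:four}]
Suppose that $\pi_4(\T_4)>\rho_4$. Then there is a graph $G$ with $p:=d_4(G)>\rho_4>\frac14$, no connected traversal, and at most three vertices in each part. No vertex sees three parts, as it would be the center of a spanning star.

By Lemma \ref{lem:central}, each $V_a$ contains a central vertex $u_a$. If $u_a$ saw two parts, then one of its neighbors would see the remaining part, giving a connected traversal. So $u_a$ sees exactly one part $V_b$, and we write $b=f(a)$. For each of the two indices $c\notin\{a,b\}$, some neighbor of $u_a$ sees exactly $V_a$ and $V_c$. These two vertices and $u_b$ are distinct, so they make up $V_b$. This proves the following.
\begin{itemize}
\item[$(\dagger)$] If $b=f(a)$ and $c\notin\{a,b,f(b)\}$, then exactly one vertex of $V_b$ sees $V_c$, and that vertex sees exactly $V_a$ and $V_c$.
\end{itemize}
The map $f$ has no fixed point, so after renumbering it has one of three cycles.

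\emph{The cycle $(1\,2)$.} By $(\dagger)$, every vertex of $V_1$ that sees $V_3$ or $V_4$ also sees $V_2$. A connected subtraversal meeting exactly $V_1,V_3,V_4$ would therefore extend to a connected traversal, so there is none. Hence each of $x_{13}+x_{14}$, $x_{31}+x_{34}$, and $x_{41}+x_{43}$ is at most $1$. By \eqref{eq:x},
\[p^3\le(x_{13}x_{14})(x_{31}x_{34})(x_{41}x_{43})\le4^{-3},\]
a contradiction.

\emph{The cycle $(1\,2\,3)$.} Read the indices $1,2,3$ modulo $3$. By $(\dagger)$, each of these parts $V_b$ has a unique vertex $y_b$ that sees $V_4$, and $y_b$ sees $V_{b-1}$ but not $V_{b+1}$. Thus $w(y_b)\le1-p$, and so $d(y_b,V_4)\ge\frac p{1-p}>\frac13$. Some $y_b$ and $y_{b+1}$ therefore have a common neighbor in $V_4$. Adding a neighbor of $y_b$ in $V_{b-1}$ gives a connected traversal.

\emph{The cycle $(1\,2\,3\,4)$.} Take any edge between $V_2$ and $V_4$. By $(\dagger)$, its end in $V_2$ sees $V_1$ and its end in $V_4$ sees $V_3$. Again we have a connected traversal.
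\end{proof}

\section{Almost spanning connected subtraversals}\label{sec:almost}

In this section we prove Theorem \ref{thm:almost}.

\subsection{The lower bound}

We modify Construction \ref{cons:lower} so that many parts behave like $V_r$.

\begin{construction}
Fix $0<p<\frac{3-\sqrt5}{2}$. Then $p<1-\sqrt p$, so some integer $h\ge2$ satisfies $(1-\sqrt p)(1-\frac1h)\ge p$. Let $m$ be the largest integer with $m+mh^m\le r$, so that $m=\Theta_p(\log r)$.

The first $m$ parts are uniformly weighted copies of $[h]$, completely joined to each other. For $j>m$ let $V_j=\{y_j,z_j\}$, with weights $1-\sqrt p$ and $\sqrt p$. Assign a string in $[h]^m$ to each $j>m$, using every string at least $m$ times. Join all the $z_j$ to one another. For $i\le m$, join $y_j$ to $c\in V_i$ whenever $c$ differs from the $i$th entry of the string of $j$. All densities are at least $p$.

Let $T$ be a connected subtraversal with at least two vertices. If $T$ contains some $z_j$, then it misses the first $m$ parts. Otherwise, extend the vertices of $T$ in the first $m$ parts to a string. If $j$ is assigned this string, then $y_j$ has no neighbor in $T$, so $T$ misses $V_j$. In both cases $T$ misses at least $m$ parts.
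\end{construction}

\subsection{The upper bound}

Let $d_r(G)\ge\frac14+\ep$ and $m=\lceil2(1+\log r)/\ep\rceil$. We may assume that $m<r$. Let $\theta$ be the largest number for which some vertex $v$ has $d(v,V_k)\ge\theta$ for $m$ parts other than its own. Fix such a vertex $v$, and let $K$ index $m$ such parts. Let $S$ be the set given by Lemma \ref{lem:absorb} for $T=\{v\}$, and put $S'=S\setminus K$. It suffices to show that $|S'|<2m/\ep$, so assume that $S'\ne\emptyset$.

Let $Y=\bigcup_{k\in K}V_k\setminus N(v)$, so that $w(Y)\le(1-\theta)m$. For $i\in S'$ we have $w(X_i\cap N(v))\le1+\log r\le\ep m/2$, and hence
\[\sum_{y\in Y}w(y)d(y,V_i)\ge\sum_{k\in K}d(V_k,V_i)-\frac{\ep m}2\ge\left(\frac14+\frac\ep2\right)m.\]
In particular $\theta<1$. Averaging over $S'$ and $Y$, as in \cite[Lemma 2.2]{mcguigan}, we find $y\in Y$ with
\[\frac1{|S'|}\sum_{i\in S'}d(y,V_i)\ge\frac{\frac14+\frac\ep2}{1-\theta}\ge\theta+\frac\ep2,\]
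where we used $\theta(1-\theta)\le\frac14$. So $d(y,V_i)>\theta$ for at least $\ep|S'|/2$ indices $i\in S'$. By the maximality of $\theta$, there are fewer than $m$ such indices. Thus $|S'|<2m/\ep$. \qed

\section{Proof of Lemma \ref{lem:density}}\label{sec:lemmaproof}

\begin{proof}
For $k\in K$, let $D_k$ be the set of vertices of $V_j$ with neighbors in both $A_k$ and $C_k$, and let $s_k=w(D_k)$. If $y\in D_l$ and $k\ne l$, then by hypothesis $y$ has no neighbor in $A_k\cup C_k$. So the sets $D_k$ are pairwise disjoint, and $s\le1$.

Fix $k$ and $Z$ as in the statement, and note that $Z$ is disjoint from every $D_l$. For $y\in V_j$ we bound $d(y,V_k)$ in four cases.
\begin{itemize}
\item If $y\in Z$, then $d(y,V_k)=0$.
\item If $y\in D_k$, then $d(y,V_k)\le1$.
\item If $y\in D_l$ with $l\ne k$, then $d(y,V_k)\le1-a_k-c_k\le\frac14$.
\item Otherwise $N(y)$ avoids $A_k$ or $C_k$. As $a_k\le c_k$, this gives $d(y,V_k)\le1-a_k$.
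\end{itemize}
Averaging over $V_j$, we obtain
\[(1-\alpha)^2\le(1-a_k)(1-w(Z)-s)+s_k+\frac s4.\]
We have $1-a_k\ge\frac12$, so dividing by $1-a_k$ gives
\[w(Z)\le1-\frac{(1-\alpha)^2}{1-a_k}+2s_k-\frac s2.\]
Finally, $\frac{(1-\alpha)^2}{1-a_k}\ge2(1-\alpha)-(1-a_k)$ by the AM--GM inequality. Therefore $w(Z)\le2\alpha-a_k+2s_k-\frac s2$, which implies the stated bound.
\end{proof}

\section{Discussion and open problems}\label{sec:conclusion}

Conjecture \ref{conj:main} remains open for the finitely many values $5\le r<r_0$. The argument of Section \ref{sec:main} needs many spare parts in which to find common neighbors, so small $r$ will probably require a different idea. Lemma \ref{lem:central} gives some support for the remaining cases, since it shows that $\rho_r$ is the exact threshold for a related property for every $r$.

\begin{question}
Is Construction \ref{cons:lower} extremal, and unique up to blow-ups, for every $r\ge4$?
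\end{question}

Theorem \ref{thm:almost} determines the number of missed parts only up to a factor depending on the density. Let $m_r(p)$ be the least $m$ such that every graph with $d_r(G)\ge p$ has a connected subtraversal on at least $r-m$ vertices.

\begin{question}
For $\frac14<p<\frac{3-\sqrt5}{2}$, does $m_r(p)/\log r$ converge, and if so, to what limit?
\end{question}

We have also left open the behavior of $f_r(x)$ for $x<\frac23$.

\begin{thebibliography}{9}

\bibitem{bfs} L. Badakhshian, V. Falgas-Ravry, and M. Sharifzadeh. On density conditions for transversal trees in multipartite graphs. \emph{Electron. J. Combin.} 31(4) (2024), P4.51. Statement numbers refer to arXiv:2305.05713.

\bibitem{bondy} A. Bondy, J. Shen, S. Thomass\'e, and C. Thomassen. Density conditions for triangles in multipartite graphs. \emph{Combinatorica} 26 (2006), 121--131.

\bibitem{lengler} J. Lengler, A. Martinsson, K. Petrova, P. Schnider, R. Steiner, S. Weber, and E. Welzl. On connectivity in random graph models with limited dependencies. arXiv:2305.02974 (2023).

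\bibitem{mcguigan} I. McGuigan. Spanning structures in multipartite graph traversals. arXiv:2608.15005 (2026).

\bibitem{ms} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{nagy} Z. L. Nagy. A multipartite version of the Tur\'an problem -- density conditions and eigenvalues. \emph{Electron. J. Combin.} 18(1) (2011), P46.

\bibitem{narins} L. Narins and T. Tran. A density Tur\'an theorem. \emph{J. Graph Theory} 85 (2017), 496--524.

\bibitem{pfender} F. Pfender. Complete subgraphs in multipartite graphs. \emph{Combinatorica} 32 (2012), 483--495.

\end{thebibliography}

\end{document}
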